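\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\def\eps{\varepsilon}
\newcommand{\Q}{\mathcal Q}
\newcommand{\M}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{ques}[thm]{Question}

\begin{document}
\title{An exact rainbow Hajnal--Szemer\'edi theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every $r\geq 3$ there is a $\mu>0$ with the following property. Let $G$ be a graph of large order $n$, divisible by $r$, with minimum degree at least $(1-1/r)n$. If the edges of $G$ are properly coloured and no colour is used more than $\mu n$ times, then $G$ has a rainbow perfect $K_r$-packing. Earlier results required an extra linear term in the minimum degree.

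The statement is false for improper colourings, even if every colour is used at most twice. We show that if each vertex may meet up to $k$ edges of one colour, then the minimum degree has to be raised by $\Theta(r(k-1))$. For triangles and fixed $k$ we obtain the sharp bound $2n/3+k-1$. The proof combines a stability analysis with switchings, the lopsided local lemma and the Beck--Fiala theorem.
\end{abstract}
\maketitle
\begin{center}MSC2020: 05C35, 05C15, 05C70.\end{center}

\section{Introduction}
\subsection{Perfect packings and bounded colourings}
A \emph{$K_r$-packing} in a graph $G$ is a set of vertex-disjoint copies of $K_r$. It is \emph{perfect} if every vertex of $G$ lies in one of them. The minimum degree that forces such a packing was found by Corr\'adi and Hajnal~\cite{ch} for $r=3$ and by Hajnal and Szemer\'edi in general.

\begin{thm}[Hajnal and Szemer\'edi~\cite{hs}]\label{hs}
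If $r$ divides $n$, then every $n$-vertex graph $G$ with $\delta(G)\geq(1-1/r)n$ has a perfect $K_r$-packing.
\end{thm}

All colourings in this paper are edge-colourings. A subgraph is \emph{rainbow} if its edges have distinct colours. A colouring is \emph{$b$-bounded} if every colour appears on at most $b$ edges. It is \emph{locally $k$-bounded} if every vertex meets at most $k$ edges of each colour. So the locally $1$-bounded colourings are the proper ones, and every $k$-bounded colouring is locally $k$-bounded.

Many spanning structures can be made rainbow in any $\mu n$-bounded colouring, where $\mu$ is a small constant. This is the right order of magnitude, since a spanning structure needs linearly many colours. For complete host graphs such results were proved by Erd\H{o}s and Spencer~\cite{es} (perfect matchings in $K_{n,n}$), by Albert, Frieze and Reed~\cite{afr} (Hamilton cycles) and by B\"ottcher, Kohayakawa and Procacci~\cite{bkp} (graphs of bounded degree). Coulson and Perarnau~\cite{cp1,cp2} extended the first two results to all host graphs that satisfy the \emph{exact} Dirac condition. For cliques on at least three vertices, the best result that we are aware of is the following asymptotic one. It is a special case both of a theorem of Coulson, Keevash, Perarnau and Yepremyan on hypergraph factors and of the rainbow bandwidth theorem of Glock and Joos.

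\begin{thm}[\cite{ckpy,gj}]\label{asy}
For all $r\geq3$ and $\eta>0$ there is a $\mu>0$ such that the following holds for all large $n$ divisible by $r$. If $G$ has $n$ vertices and $\delta(G)\geq(1-1/r+\eta)n$, then every $\mu n$-bounded colouring of $G$ contains a rainbow perfect $K_r$-packing.
\end{thm}

\subsection{Exact degree conditions}
These results leave open whether the term $\eta n$ can be removed from Theorem~\ref{asy}, as it can for matchings and Hamilton cycles, and if not, what should replace it. We show that the answer is governed by the \emph{local} bound on the colouring. For proper colourings no error term is needed at all.

\begin{thm}\label{proper}
For every $r\geq3$ there exist $\mu>0$ and $n_0$ such that the following holds for all $n\geq n_0$ divisible by $r$. If $G$ has $n$ vertices and
$$\delta(G)\geq(1-1/r)n,$$
then every proper $\mu n$-bounded colouring of $G$ contains a rainbow perfect $K_r$-packing.
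\end{thm}

The degree condition is best possible even without colours. Theorem~\ref{proper} is the case $k=1$ of our main result.

\begin{thm}\label{main}
For all $r\geq3$ and $\eps>0$ there exist $\mu>0$ and $n_0$ such that the following holds for all $n\geq n_0$ divisible by $r$ and all integers $k\geq1$. If $G$ has $n$ vertices and
$$\delta(G)\geq(1-1/r)n+\lfloor(r-2+\eps)(k-1)\rfloor,$$
then every $\mu n$-bounded, locally $k$-bounded colouring of $G$ contains a rainbow perfect $K_r$-packing.
\end{thm}

Here $\mu$ does not depend on $k$, so $k$ may grow linearly with $n$. In particular, Theorem~\ref{main} implies Theorem~\ref{asy} with $\mu$ linear in $\eta$. The next result shows that a term of order $r(k-1)$ is necessary.

\begin{prop}\label{lower}
Let $r\geq3$ and $a:=\lfloor r/3\rfloor$. Suppose that $r$ divides $n$, that $1\leq k\leq n/r^3$ and that $k^a$ divides $n/r+1$. Then there is an $n$-vertex graph $G$ with
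$$\delta(G)\geq(1-1/r)n+a(k-1)-1$$
and a $k$-bounded colouring of $G$ with no rainbow perfect $K_r$-packing.
\end{prop}

Thus properness cannot be dropped from Theorem~\ref{proper}, even for $2$-bounded colourings. A similar obstruction was found by Hu, Li, Wang and Yang~\cite{hlwy} for packings in incompatibility systems. When $r=3$ our two bounds meet, as one sees by taking $\eps<1/k$.

\begin{cor}\label{tri}
Fix $k\geq1$ and let $n$ be a large multiple of $3$. If $G$ has $n$ vertices and $\delta(G)\geq2n/3+k-1$, then every $k$-bounded colouring of $G$ contains a rainbow perfect $K_3$-packing. The degree condition is best possible whenever $k$ divides $n/3+1$.
\end{cor}

\section{Overview of the proof and organisation of the paper}
\subsection{Outline of the proof of Theorem~\ref{main}}
As in~\cite{kss,treg}, we remove from $G$ as many almost independent sets $A_1,\dots,A_s$ of size $n/r$ as we can, and call the rest $B$. A copy of $K_r$ is \emph{standard} if it has one vertex in each $A_i$. After a few vertices have been relocated, every vertex lies in many standard cliques, but the classes may have the wrong sizes.

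\smallskip
\noindent{\bf Correcting the class sizes.}
If $A_i$ is too large, we need rainbow cliques that use an edge $xy$ inside $A_i$. There may be only linearly many such edges. A vertex $z$ cannot be used with $xy$ if $zx$ and $zy$ have the same colour, and this is where the local bound matters. We choose $x$ and the other $r-2$ vertices first, which rules out at most $(r-2)(k-1)$ choices of $y$ in this way. The colours of the correcting cliques must then be deleted from $G$. This is also the order of steps in~\cite{cp1,cp2}. Deleting colours could isolate a vertex, so we find more cliques than we need and select among them with the Beck--Fiala theorem.

\smallskip
\noindent{\bf Packing the remaining vertices.}
We apply the lopsided local lemma to a uniformly random perfect packing by standard cliques, and bound the conditional probabilities by switchings. This method is due to Coulson and Perarnau~\cite{cp1} and, for packings, to Coulson, Keevash, Perarnau and Yepremyan~\cite{ckpy}. In particular, the idea of breaking up a few tiles and repacking their vertices transversally comes from~\cite{ckpy}. We have no slack in the degree condition, so the repacking rests on a stability version of Theorem~\ref{hs} due to Treglown~\cite{treg}. Our switchings also handle the atypical vertices.

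\subsection{Organisation of the paper}
Section~\ref{prelim} contains notation, the proof of Proposition~\ref{lower} and the tools that we use. The switching argument is given in Section~\ref{blocks}, and Theorem~\ref{main} is proved in Section~\ref{proofsec}. We end with some questions in Section~\ref{conc}.

\section{Notation and preliminaries}\label{prelim}
\subsection{Notation}
We write $e(F)$ for the number of edges inside a vertex set $F$, and $e(F,F')$ for the number of edges between disjoint sets $F$ and $F'$. The number of neighbours of $v$ in $F$ is $\deg(v,F)$. \emph{Every vertex counts as one of its own non-neighbours.} We identify a clique with its vertex set. A statement holds for $a\ll b$ if it holds whenever $a>0$ is small enough in terms of $b$. Longer hierarchies are read from right to left.

\subsection{The extremal example}
\begin{proof}[Proof of Proposition~\ref{lower}]
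Put $m:=n/r$. Let $A$ be a set of $m+1$ vertices, divided into copies of the grid $\{1,\dots,k\}^a$. Join two vertices of $A$ if they lie on a common axis-parallel line of one of these grids. Let $B$ induce a complete $r$-partite graph on $(r-1)m-1$ vertices, with classes $B_1,\dots,B_r$ as equal as possible. Add all edges between $A$ and $B$. The vertices of $A$ have degree $(r-1)m-1+a(k-1)$. Those of $B$ have degree at least $(r-1)m+m/r-1$, which is no smaller.

Let $\ell$ be a line in direction $j$. For each $z\in B_{3j-2}\cup B_{3j-1}\cup B_{3j}$, give the $k$ edges from $z$ to $\ell$ the colour $(z,\ell)$. Order the vertices of $\ell$, and give each edge $uv$ of $\ell$ with $u<v$ the colour $(u,\ell)$. Every other edge receives a colour of its own. This colouring is $k$-bounded.

Suppose that a rainbow copy $K$ of $K_r$ has $i\geq2$ vertices in $A$, and let $x$ be one of them. No line contains a rainbow triangle, so the $i-1$ edges of $K$ from $x$ to $A$ have distinct directions. Each of them excludes three of the classes $B_1,\dots,B_r$ from $K$. Hence $r-i\leq r-3(i-1)$, which is false for $i\geq2$. So $m$ rainbow cliques cannot cover $A$.
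\end{proof}

\subsection{Tools}
Let $t\geq2$. An $h$-vertex graph $H$ is \emph{$(t,\gamma)$-non-extremal} if every $F\subseteq V(H)$ with $\big||F|-h/t\big|\leq\gamma h$ satisfies $e(F)\geq\gamma h^2$ and, when $t=2$, also $e(F,V(H)\setminus F)\geq\gamma h^2$.

\begin{lemma}[Treglown~\cite{treg}]\label{stab}
Let $1/h\ll\eps\ll\gamma,1/t$, where $t\geq2$ divides $h$. Every $(t,\gamma)$-non-extremal graph $H$ on $h$ vertices with $\delta(H)\geq(1-1/t-\eps)h$ has a perfect $K_t$-packing.
\end{lemma}

For $t\geq3$ this is \cite[Theorem~10.1]{treg}, applied to the transitive tournament and to the digraph obtained by doubling each edge of $H$. For $t=2$ it follows from \cite[Proposition~10.5]{treg}. (The numbering is that of the arXiv version.)

We use the following standard form of the lopsided local lemma.

\begin{lemma}[Erd\H{o}s and Spencer~\cite{es}]\label{lll}
Let $\mathcal E$ be a finite set of events. Suppose that each $E\in\mathcal E$ has a set $\Gamma(E)\subseteq\mathcal E$ containing $E$ and a number $p_E\geq 0$ such that
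\begin{itemize}
\item $\mathbb P(E\mid\text{no event of }\cS\text{ occurs})\leq p_E$ for every $\cS\subseteq\mathcal E\setminus\Gamma(E)$ for which this is defined;
\item $\sum_{E'\in\Gamma(E)}p_{E'}\leq1/4$.
\end{itemize}
Then with positive probability no event of $\mathcal E$ occurs.
\end{lemma}

We need the Beck--Fiala theorem~\cite{bf} for real matrices, so we recall its short proof.

\begin{lemma}\label{bf}
Let $D$ be a non-negative matrix whose column sums are at most $\Delta>0$, and let $\mathbf x$ be a vector with entries in $[0,1]$. Then there is a $0$--$1$ vector $\mathbf z$ such that every entry of $D\mathbf z-D\mathbf x$ has absolute value at most $\Delta$.
\end{lemma}
\begin{proof}
Call a coordinate \emph{free} if its current value lies in $(0,1)$. Call a row \emph{active} if its entries in the free coordinates sum to more than $\Delta$. As long as there are free coordinates, they outnumber the active rows. So we can move the free coordinates, keeping the value of each active row fixed, until one of them reaches $0$ or $1$. Repeat this until no coordinate is free. Once a row is inactive, its value changes by at most $\Delta$ in total.
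\end{proof}

\begin{fact}\label{coin}
Consider a $\mu n$-bounded colouring of an $n$-vertex graph, and let $S$ be a set of at most two vertices. At most $r^4\mu n^{r-|S|}$ copies of $K_r$ containing $S$ have two edges of the same colour whose symmetric difference is not contained in $S$.
\end{fact}
\begin{proof}
List the vertices of the clique, starting with $S$. There are at most $r^4$ choices for the positions of the two edges. Some vertex $z\notin S$ lies in exactly one of them. Once all other vertices have been chosen, $z$ is joined to a known vertex by an edge of a known colour. So there are at most $\mu n$ choices for $z$.
\end{proof}

If $|S|\leq1$, then Fact~\ref{coin} counts all non-rainbow cliques containing $S$. If $S=\{x,y\}$, then the only pairs of edges that it misses are those of the form $zx,zy$.

\section{Rainbow packings in blocks}\label{blocks}
Fix $r\geq3$. Let $J$ be a graph on $n$ vertices, where $r$ divides $n$. Suppose that $V(J)$ is partitioned into \emph{classes} $A_1,\dots,A_s,B$, where $0\leq s\leq r$ and $|A_i|=n/r$ for all $i$. Put $t:=r-s$. An $r$-set is \emph{standard} if it has one vertex in each $A_i$ and $t$ vertices in $B$. We call $J$ an \emph{$(\alpha,\beta,\gamma)$-block} if the following hold.
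\begin{itemize}
\item[(B1)] Every vertex lies in at least $\beta n^{r-1}$ standard cliques.
\item[(B2)] At most $\alpha n^2$ pairs of vertices from different classes are non-adjacent.
\item[(B3)] If $t\geq2$, then there is a $(t,\gamma)$-non-extremal graph $H$ on $B$ with $\delta(H)\geq(1-1/t-\alpha)|B|$ such that all but at most $\alpha n^2$ edges of $H$ belong to $J$.
\end{itemize}
The aim of this section is to prove the following result.

\begin{lemma}\label{rain}
Let $1/n,\mu,\alpha\ll\beta,\gamma,1/r$. Suppose that the vertex set of an $n$-vertex graph $G$ is partitioned into one or two sets of size at least $n/3$, each of which induces an $(\alpha,\beta,\gamma)$-block. Then every $\mu n$-bounded colouring of $G$ contains a rainbow perfect $K_r$-packing.
\end{lemma}

\subsection{Random samples from a block}
\begin{lemma}\label{sample}
Let $1/n,\alpha\ll1/N\ll\beta,\gamma,1/r$, where $r$ divides $N$. Let $J$ be an $(\alpha,\beta,\gamma)$-block on $n$ vertices. Form a list with $N/r$ entries from each $A_i$ and $tN/r$ entries from $B$. One entry is a fixed vertex $v$, and the others are chosen independently and uniformly from their classes. Then with probability at least $1-N^{-r}$ the entries are distinct and can be partitioned into standard cliques.
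\end{lemma}
\begin{proof}
Choose $\eps$ and $\gamma'$ with $1/N\ll\eps\ll\gamma'\ll\gamma,1/r$. If $t\geq2$, let $H$ be as in (B3). For each $x\in B$ fix a set $F(x)\subseteq B$ of size $\lceil(1/t+\alpha)|B|\rceil$ that contains all non-neighbours of $x$ in $H$. Let $U$ be the set of random entries in $B$. Consider the following properties.
\begin{itemize}
\item[(i)] The entries are distinct. Any two random entries from different classes are adjacent in $J$, and so are any two random entries that are adjacent in $H$.
\item[(ii)] The list contains a standard clique through $v$.
\item[(iii)] If $t\geq2$, then every $x\in U$ satisfies $\big||F(x)\cap U|-|U|/t\big|\leq\eps|U|/2$ and $e_H(F(x)\cap U)\geq\gamma|U|^2/2$. If $t=2$, then also $e_H(F(x)\cap U,U\setminus F(x))\geq\gamma|U|^2/2$.
\end{itemize}
By (B2) and (B3), property (i) fails with probability at most $N^2(r/n+4r^2\alpha)$. There are $N/r-1$ disjoint groups of $r-1$ random entries whose classes complete $v$ to a standard set. By (B1), each group forms a clique with $v$ with probability at least $\beta$. So (ii) fails with probability at most $(1-\beta)^{N/r-1}$.

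For (iii), condition on the entry $x$ and count entries with multiplicity. The first count has mean $(1/t\pm\eps/4)|U|$. Since $H$ is non-extremal, the edge counts have mean at least $3\gamma|U|^2/4$. Changing one entry changes the first count by at most $1$ and the edge counts by at most $|U|$. By McDiarmid's inequality~\cite{mcd} and a union bound over $x$, these estimates fail with probability at most $e^{-\sqrt N}$. Hence (i)--(iii) all hold with probability at least $1-N^{-r}$. Assume that they do.

Remove the clique given by (ii). Let $U'$ be what remains of $U$, and put $u:=|U'|=t(N/r-1)$. By (i), it suffices to find a perfect $K_t$-packing of $H[U']$ when $t\geq2$. For $x\in U'$ put $F'(x):=F(x)\cap U'$. As $|U\setminus U'|\leq r$, we have $\big||F'(x)|-u/t\big|\leq\eps u$, and the edge counts in (iii) are still at least $\gamma u^2/3$. In particular $\delta(H[U'])\geq(1-1/t-\eps)u$. By Lemma~\ref{stab}, it remains to show that $H[U']$ is $(t,\gamma')$-non-extremal.

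Suppose that $F\subseteq U'$ has $\big||F|-u/t\big|\leq\gamma'u$, and that either $e_H(F)<\gamma'u^2$, or $t=2$ and $e_H(F,U'\setminus F)<\gamma'u^2$. Average over $F$ in the first case and over $U'\setminus F$ in the second. This gives a vertex $x\in U'$ with at most $4t\gamma'u$ neighbours in $F$. So $|F\setminus F'(x)|\leq4t\gamma'u$, and comparing sizes gives $|F\triangle F'(x)|\leq9t\gamma'u$. The corresponding edge count for $F'(x)$ is then at most $10t\gamma'u^2<\gamma u^2/3$, a contradiction.
\end{proof}

\subsection{Switchings}\label{switch}
Let $J$ and $N$ be as in Lemma~\ref{sample}. Let $\M$ be a partition of $V(J)$ into standard sets, which need not be cliques, and let $K\in\M$. A \emph{labelling} of a standard set is a bijection to $\{1,\dots,r\}$ that gives its vertex in $A_i$ the label $i$, for each $i\leq s$.

Consider the grid $\{0,\dots,N-1\}^r$. Place $K$ at the origin, with any labelling. At every other point independently place a uniformly random member of $\M$ with a uniformly random labelling. Send the vertex with label $i$ at the point $p$ to the axis-parallel line through $p$ in direction $j$, where
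$$j\equiv i+p_1+\dots+p_r\pmod r.$$
Each line receives exactly one vertex from each of its $N$ points, and it receives each label $N/r$ times. Apart from a vertex coming from the origin, these vertices are independent and uniform in their classes. So Lemma~\ref{sample} applies to each of the $rN^{r-1}$ lines. (For a line that misses the origin, condition on one entry.)

Call the outcome \emph{successful} if the $N^r$ placed sets are distinct and the vertices on each line can be partitioned into standard cliques. This has probability at least $1-r/N-rN^{2r}/n\geq3/4$. Given a successful outcome, we replace the placed sets by these \emph{new} cliques and obtain another partition $\M'$ of $V(J)$ into standard sets. Two points of the grid lie on at most one common line. Hence:
\begin{itemize}
\item[(S)] Every edge of a new clique joins the sets placed at two distinct points, and different edges correspond to different pairs of points. In particular, the vertices of $K$ lie in $r$ different new cliques.
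\end{itemize}
If $K$ is not a clique, then $\M'$ has fewer non-cliques than $\M$. So by starting with any partition and switching repeatedly, we see that $J$ has a perfect packing by standard cliques.

\subsection{Proof of Lemma~\ref{rain}}
Choose a multiple $N$ of $r$ and a constant $C$ with
$$1/n,\mu,\alpha\ll1/C\ll1/N\ll\beta,\gamma,1/r.$$
Let $\Omega$ be the set of perfect packings of $G$ by standard cliques of the blocks. We have just seen that $\Omega\neq\emptyset$. Choose $\M\in\Omega$ uniformly at random. There are two kinds of \emph{bad events}:
\begin{itemize}
\item the event $K\in\M$, for each standard clique $K$ that is not rainbow;
\item the event $K,K'\in\M$, for each pair of disjoint standard cliques that share a colour.
\end{itemize}
The \emph{support} of the event is $K$ or $K\cup K'$ respectively. If no bad event occurs, then $\M$ is rainbow.

\begin{claim}\label{cond}
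Let $K$ be a standard clique and let $\cS$ be a set of bad events whose supports avoid $K$. Let $\Omega'$ be the set of packings in $\Omega$ for which no event of $\cS$ occurs. Then at most $Cn^{1-r}|\Omega'|$ members of $\Omega'$ contain $K$. The same holds if $\Omega'$ is further restricted to the packings that contain a given clique $K'$ disjoint from $K$.
\end{claim}
\begin{proof}
Let $\M\in\Omega'$ contain $K$. Run the random experiment of Section~\ref{switch} in the block that contains $K$. This block contains at least $n/3r$ members of $\M$. Call an edge of $G$ \emph{relevant} if it joins the cliques placed at two distinct points other than the origin. Call a successful outcome \emph{clean} if $K'$ (when given) is not placed and
\begin{itemize}
\item[(C1)] no relevant edge has a colour that appears in $\M$;
\item[(C2)] relevant edges that correspond to different pairs of points have different colours.
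\end{itemize}
At most $r\mu n^2/2$ edges have a colour that appears in $\M$. So a given pair of points violates (C1) with probability at most $9r^3\mu$. Given two different pairs of points, pick a point $p$ that lies only in the first, and condition on the cliques at all other points. At most $r^2$ colours appear between the cliques of the second pair, and these colours meet at most $2r^2\mu n$ members of $\M$. So the two pairs violate (C2) with probability at most $6r^3\mu$. Since $\mu,1/n\ll1/N$, the outcome is clean with probability at least $1/2$.

A clean outcome gives a packing $\M'\in\Omega'$. Indeed, suppose that an event of $\cS$ occurs for $\M'$. It does not occur for $\M$, so it involves a new clique. Its support avoids $K$, so all edges of the new cliques that it involves are relevant. By (S), the repeated colour contradicts (C1) or (C2).

Put $\ell:=N^r-1$. By (S), $\M\setminus\M'$ is precisely the set of placed cliques. So each $\M\in\Omega'$ containing $K$ gives rise to at least $(n/3r)^\ell/(2\ell!)$ different packings $\M'\in\Omega'$. Conversely, suppose that $\M'$ is given. Of its $\ell+1$ new cliques, the $r$ that meet $K$ are determined. There are at most $n^{\ell+1-r}$ choices for the others, and then at most $(rN^r)!$ choices for $\M$. Double counting proves the claim.
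\end{proof}

Put $p:=Cn^{1-r}$. Set $p_E:=p$ for events of the first kind and $p_E:=p^2$ for events of the second kind. Let $\Gamma(E)$ be the set of bad events whose support meets that of $E$. Claim~\ref{cond}, applied once or twice, verifies the first condition of Lemma~\ref{lll}.

By Fact~\ref{coin}, a vertex lies in the support of at most $r^4\mu n^{r-1}$ events of the first kind. It lies in the support of at most $n^{r-1}\cdot r^2\mu n\cdot n^{r-2}$ events of the second kind. Hence
$$\sum_{E'\in\Gamma(E)}p_{E'}\leq2r\left(r^4\mu C+r^2\mu C^2\right)\leq1/4.$$
By Lemma~\ref{lll}, some packing in $\Omega$ is rainbow.\qed

\section{Proof of Theorem~\ref{main}}\label{proofsec}
We may assume that $\eps\leq1$. Choose constants
$$1/n_0\ll\mu\ll\gamma_0\ll\gamma_1\ll\dots\ll\gamma_{r+1}\ll\eps,1/r.$$
Let $G$ and its colouring be as in the theorem. Put
$$m:=n/r\quad\text{and}\quad d:=(r-2)(k-1)+\lfloor\eps(k-1)\rfloor.$$
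Every vertex has at most $m-d$ non-neighbours. So by choosing vertices one at a time we see that, for $1\leq j\leq r$,
\begin{equation}\label{greedy}
\text{every set of at least $(j-1)m+m/10$ vertices spans at least $(m/10)^j/j!$ copies of $K_j$.}
\end{equation}

Let $s\in\{0,\dots,r\}$ be the largest integer for which there are disjoint $m$-sets $A_1^0,\dots,A_s^0$ that each span at most $\gamma_sn^2$ edges. Let $B^0$ be the set of remaining vertices and put $t:=r-s$. By maximality, every $m$-subset of $B^0$ spans more than $\gamma_{s+1}n^2$ edges.

We say that $G$ is \emph{split} if $t=2$ and $B^0$ has a partition into $m$-sets $X^0,Y^0$ with $e(X^0,Y^0)\leq\gamma_{r-1}n^2$. Put $(\alpha,\gamma):=(\gamma_{r-1},\gamma_r)$ if $G$ is split, and $(\alpha,\gamma):=(\gamma_s,\gamma_{s+1})$ otherwise. Choose further constants so that
$$\mu\ll\alpha\ll\xi\ll\beta\ll\eta\ll\gamma\ll\eps,1/r.$$

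\subsection{Modifying the partition}
We will form \emph{classes} $A_1,\dots,A_s,B$, where $B$ is omitted if $t=0$. If $G$ is split, then $B$ will be divided into two \emph{sides} $X$ and $Y$. The \emph{cells} are the classes, except that $B$ is replaced by its two sides if $G$ is split.

A vertex $x\in A_i^0$ has at most $\deg(x,A_i^0)$ non-neighbours outside $A_i^0$. So at most $2r\alpha n^2$ non-edges join different original classes. Similarly, if $G$ is split, then at most $\alpha n^2$ non-edges lie inside $X^0$ or inside $Y^0$.

\smallskip
\noindent{\bf Stage 1.}
A vertex has more than $m/2$ non-neighbours in at most one original class. If there is such a class, put the vertex into it. Leave all other vertices in their classes. If $G$ is split, assign each vertex of $B$ to $X$ or $Y$ so that it has at most $m/2$ non-neighbours in $X^0$ or $Y^0$ respectively, keeping its original side when possible. By the bounds above, at most $12r^2\alpha n$ vertices change their cell.

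\smallskip
\noindent{\bf Stage 2.}
The \emph{excess} of $A_i$ is $|A_i|-m$, and the excess of $B$ is $|B|-tm$. The excesses sum to zero. Suppose that some $A_i$ has positive excess and contains a vertex with at least $\eta n$ neighbours in $A_i$. Move this vertex to a class of negative excess. If that class is $B$ and $G$ is split, the vertex may be put into either side. Repeat this as long as possible. No vertex moves twice in this stage. Each move reduces the total positive excess, so there are at most $12r^2\alpha n$ moves.

\smallskip
The resulting partition has the following properties.
\begin{itemize}
\item[(P1)] At most $\xi n$ vertices lie outside their original cell. At most $\xi n^2$ non-edges join different classes or lie inside a side.
\item[(P2)] Every vertex outside $A_i$ has at least $\eta n/2$ neighbours in $A_i$. Unless it left $A_i$ in Stage~2, it has at least $m/3$.
\item[(P3)] Every vertex outside $B$ has at most $m/2+\xi n$ non-neighbours in $B$. If $G$ is split, then every vertex of $B$ has at most $m/2+\xi n$ non-neighbours in its own side.
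\item[(P4)] If $A_i$ has excess $f>0$, then every $x\in A_i$ satisfies $f+d\leq\deg(x,A_i)\leq\eta n$ and has at most $\eta n$ non-neighbours outside $A_i$.
\end{itemize}
For (P2) and (P3), note that after Stage~1 every vertex has at most $m/2$ non-neighbours in the original version of each class other than its own. Property (P4) follows from the stopping rule of Stage~2 and the fact that $x$ has at most $m-d$ non-neighbours.

\subsection{Correcting the class sizes}
Put $L:=100r$. We will find a rainbow $K_r$-packing $\cP$ with $|\cP|\leq2\xi n$ such that:
\begin{itemize}
\item[(Q1)] After removing $V(\cP)$, each $A_i$ has $m-|\cP|$ vertices and $B$ has $t(m-|\cP|)$ vertices. If $G$ is split, then both sides have even size.
\item[(Q2)] For every vertex $v$ and cell $Z$, at most $3\deg(v,Z)/L+2r^2\mu n$ edges from $v$ to $Z$ have a colour that appears in $\cP$.
\end{itemize}
The next claim is the only place where we use the local bound on the colouring.

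\begin{claim}\label{pivot}
Let $x$ be a vertex and let $\Q$ be a family of at least $\gamma n^{r-2}$ copies of $K_{r-2}$ in $N(x)$. Let $f\geq1$, and let $W\subseteq N(x)\setminus\bigcup\Q$ satisfy $|W|\geq(1-\eta)d+f$. Suppose that every $y\in W$ has at most $\eta n$ non-neighbours in $\bigcup\Q$. Then $Q\cup\{x,y\}$ is a rainbow clique for at least $f|\Q|/2$ pairs $(y,Q)\in W\times\Q$.
\end{claim}
\begin{proof}
Fix $y\in W$. At most $\eta n^{r-2}$ members of $\Q$ are not contained in $N(y)$. At most $r^4\mu n^{r-2}$ give a clique that is counted by Fact~\ref{coin} with $S=\{x,y\}$. Together these account for at most $\sqrt\eta|\Q|$ members. Every other pair $(y,Q)$ gives a rainbow clique unless $zx$ and $zy$ have the same colour for some $z\in Q$. For a fixed $Q$, this happens for at most $(r-2)(k-1)$ vertices $y$. So the number of good pairs, divided by $|\Q|$, is at least
$$(1-\sqrt\eta)|W|-(r-2)(k-1)\geq(1-\sqrt\eta)f+\lfloor\eps(k-1)\rfloor-2\sqrt\eta\,d.$$
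Since $d\leq r(k-1)$, we have $2\sqrt\eta\,d\leq\eps(k-1)/4\leq\lfloor\eps(k-1)\rfloor+1/4$. Hence the right-hand side is at least $(1-\sqrt\eta)f-1/4\geq f/2$.
\end{proof}

\noindent{\bf Case 1: Every class has excess zero.}
Take $\cP:=\emptyset$ unless $G$ is split and $|X|,|Y|$ are odd. In that case, if some vertex entered $B$ in Stage~2, put it into the other side and again take $\cP:=\emptyset$.

So suppose that both sides are odd and that no vertex entered $B$ in Stage~2. It suffices to find one rainbow clique with a vertex in each of $A_1,\dots,A_s,X,Y$, since it satisfies (Q1) and (Q2) on its own. For $v\in B$, let $\Q_v$ be the family of cliques in $N(v)$ that consist of one vertex from each $A_i$. By (P1) and the second part of (P2), $|\Q_v|\geq\gamma n^{r-2}$. Call $v\in B$ \emph{typical} if it has at most $\eta n$ non-neighbours outside $B$. By (P1), at most $\xi n/\eta$ vertices of $B$ are atypical.

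We may assume that $|Y|\geq m$. A vertex $x\in X$ has at most $m-d-1$ non-neighbours other than itself, so it has at least $d+1$ neighbours in $Y$. Suppose that for some $x\in X$ at most $\eta d$ of these are atypical. Apply Claim~\ref{pivot} to $x$ and $\Q_x$, with $f=1$ and with $W$ the set of typical neighbours of $x$ in $Y$. This gives the required clique.

Otherwise every $x\in X$ has at least $\max\{1,\eta d\}\geq\eta(d+1)/2$ atypical neighbours in $Y$. At least $m/2$ vertices of $X$ are typical. So some $y\in Y$ has at least
$$\frac m2\cdot\frac{\eta(d+1)}2\cdot\frac{\eta}{\xi n}\geq d+1$$
typical neighbours in $X$. Now apply Claim~\ref{pivot} to $y$ and $\Q_y$, with $f=1$ and with $W$ the set of these neighbours.

\medskip
\noindent{\bf Case 2: Some class has non-zero excess.}
A \emph{transfer} is an ordered pair $\tau=(Z,Z')$ of distinct classes. A \emph{$\tau$-clique} is a copy of $K_r$ that has one more vertex in $Z$ and one fewer in $Z'$ than a standard set, and the standard number in every other class. Form a list $\T$ of transfers by matching the units of positive excess with the units of negative excess. Removing disjoint $\tau$-cliques, one for each $\tau\in\T$, gives the class sizes in (Q1).

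If $G$ is split, we make sure that some transfer involves $B$. To do so we replace, if necessary, one transfer $(A_i,A_j)$ by $(A_i,B)$ and $(B,A_j)$. We then assign a side to each $\tau\in\T$, and require a $\tau$-clique to meet $B$ only in that side. A transfer involving $B$ uses one or three vertices of $B$. So the sides can be assigned in such a way that an even number of vertices remains in $X$, and hence also in $Y$. In all cases $|\T|\leq2\xi n$.

For $\tau=(Z,Z')\in\T$, let $w(\tau)$ be the excess of $Z$ if $Z\neq B$, and let $w(\tau):=2\xi n$ if $Z=B$.

\begin{claim}\label{spread}
For each $\tau\in\T$ there is a non-empty family $\mathcal R_\tau$ of rainbow $\tau$-cliques such that each vertex and each colour appears in at most $\sqrt\eta\,|\mathcal R_\tau|/w(\tau)$ of them.
\end{claim}
\begin{proof}
Let $\mathcal R_\tau$ consist of all rainbow $\tau$-cliques. Each colour appears in at most $\mu n^{r-1}$ of them.

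First suppose that $\tau=(A_i,Z')$, and put $f:=w(\tau)$. Consider the copies of $K_{r-2}$ outside $A_i$ that have the required number of vertices in each other cell. They use at most $t$ vertices of $B$. So by \eqref{greedy} and (P1) there are at least $2\gamma n^{r-2}$ of them. Given $x\in A_i$, by (P4) at least $\gamma n^{r-2}$ of them lie in $N(x)$. By (P4) again, Claim~\ref{pivot} applies with $W:=N(x)\cap A_i$. Summing over $x$ counts each clique at most twice, so
$$|\mathcal R_\tau|\geq f\gamma n^{r-1}/4r.$$
Every $\tau$-clique contains an edge of $G[A_i]$, and this graph has maximum degree at most $\eta n$. Hence every vertex, inside or outside $A_i$, lies in at most $\eta n^{r-1}$ members of $\mathcal R_\tau$. This suffices as $4r\eta/\gamma\leq\sqrt\eta$.

Now suppose that $\tau=(B,A_j)$ and that $G$ is not split. Any $t-1$ vertices have at least $m-2\xi n$ common neighbours in $B\cap B^0$. By the choice of $s$, these span at least $\gamma n^2/2$ edges. Together with \eqref{greedy}, this gives at least $\gamma^2n^{t+1}$ copies of $K_{t+1}$ in $B$. If $G$ is split, then each side contains this many triangles by (P1). In both cases (P1) and Fact~\ref{coin} give $|\mathcal R_\tau|\geq\gamma^3n^r$. Every vertex lies in at most $n^{r-1}$ cliques, which suffices as $2\xi/\gamma^3\leq\sqrt\eta$.
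\end{proof}

Go through $\T$ in order of increasing $w(\tau)$. For each $\tau$ choose $L$ \emph{candidates} from $\mathcal R_\tau$, so that no two candidates share a vertex or a colour. This is possible. Indeed, at most $r\,w(\tau)$ transfers have been reached when we treat $\tau$, and each candidate has at most $r^2$ vertices and colours in total. By Claim~\ref{spread}, the earlier choices exclude at most an $Lr^3\sqrt\eta<1$ proportion of $\mathcal R_\tau$.

Define a matrix with a column for each candidate $Q$ and with rows of two kinds.
\begin{itemize}
\item For each vertex $v$ and cell $Z$ there is a row. Its entry in column $Q$ is the number of edges from $v$ to $Z$ whose colour appears in $Q$.
\item For each member of the list $\T$ there is a row. Its entry is $r^2\mu n$ in the columns of its $L$ candidates, and $0$ elsewhere.
\end{itemize}
The column sums are at most $2r^2\mu n$. Apply Lemma~\ref{bf} to the vector all of whose entries equal $3/L$. This selects a set of candidates. A row of the second kind starts with value $3r^2\mu n$, so at least one candidate is selected for each member of $\T$. Since candidates share no colours, the row of $(v,Z)$ starts with value at most $3\deg(v,Z)/L$. Keep exactly one selected candidate for each member of $\T$. These cliques form a rainbow packing $\cP$ that satisfies (Q1) and (Q2).

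\subsection{Covering the remaining vertices}
Let $G'$ be obtained from $G$ by deleting $V(\cP)$ and every edge whose colour appears in $\cP$. From now on the classes and sides are restricted to $V(G')$. We have deleted at most $2r\xi n$ vertices, and at most $\xi n^2$ edges because of their colour. By (P1)--(P3) and (Q2), the following hold in $G'$.
\begin{itemize}
\item[(D1)] Every vertex outside $A_i$ has at least $\eta n/3$ neighbours in $A_i$.
\item[(D2)] If $t\geq1$, then every vertex outside $B$ has at least $(t-1)m+m/3$ neighbours in $B$. If $t\geq2$, then every vertex of $B$ has at least $(t-2)m+m/3$ neighbours in $B$.
\item[(D3)] If $G$ is split, then every vertex outside $Y$ has at least $m/3$ neighbours in $X$, and every vertex outside $X$ has at least $m/3$ neighbours in $Y$.
\end{itemize}
We show that $G'$ can be partitioned into one or two $(\sqrt\xi,\beta,\gamma/4)$-blocks.

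\smallskip
\noindent{\bf If $G$ is not split,} then $G'$ itself is such a block. Property (B2) follows from (P1).

For (B1), fix a vertex $v$. Choose a neighbour of $v$ in $G'$ from each $A_i$ that does not contain $v$. Also choose a clique of $G$ inside $N_{G'}(v)\cap B$, of size $t$ if $v\notin B$ and of size $t-1$ if $v\in B$. By (D1), (D2) and \eqref{greedy}, there are at least $2\beta n^{r-1}$ choices. By (P1), at most $2\xi n^{r-1}$ of them contain a non-edge of $G'$. The others form standard cliques with $v$.

For (B3), let $t\geq2$ and take $H:=G[B]$. Then $\delta(H)\geq|B|-m\geq(1-1/t-\sqrt\xi)|B|$. Let $F\subseteq B$ satisfy $\big||F|-|B|/t\big|\leq\gamma|B|/4$. There is an $m$-set $F^0\subseteq B^0$ such that $F$ and $B\setminus F$ can be turned into $F^0$ and $B^0\setminus F^0$ by adding, deleting or moving at most $\gamma n/2$ vertices. We have $e(F^0)>\gamma n^2$. If $t=2$, we also have $e(F^0,B^0\setminus F^0)>\gamma n^2$, since $G$ is not split. So $H$ is $(t,\gamma/4)$-non-extremal.

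\smallskip
\noindent{\bf If $G$ is split,} divide each $A_i$ at random into sets $A_i^X$ and $A_i^Y$ of sizes $|X|/2$ and $|Y|/2$. This is possible by (Q1). By (D1) and the Chernoff bound for the hypergeometric distribution~\cite{jlr}, we may assume that every vertex outside $A_i$ has at least $\eta n/10$ neighbours in each of the two sets. Let $J_X$ be the subgraph of $G'$ with classes $A_1^X,\dots,A_s^X,X$, and define $J_Y$ in the same way. Both have at least $n/3$ vertices. Property (B2) follows from (P1). So does (B3), with $H$ the complete graph on $X$ or on $Y$. Property (B1) follows as before, using (D3) and the fact that the sides are almost complete.

\smallskip
The colouring of $G'$ is $2\mu|V(G')|$-bounded. So in both cases Lemma~\ref{rain} gives a rainbow perfect $K_r$-packing of $G'$. It shares no colour with $\cP$. Its union with $\cP$ is therefore a rainbow perfect $K_r$-packing of $G$.\qed

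\section{Concluding remarks}\label{conc}
Theorem~\ref{main} is sharp when $k=1$, and when $r=3$ and $k$ is fixed. For fixed $r\geq4$ and $k\geq2$ we have determined the additional degree only up to an absolute constant factor. In the worst case over large $n$ it lies between $\lfloor r/3\rfloor(k-1)$ and $(r-2)(k-1)$.

\begin{ques}
For fixed $r\geq4$ and $k\geq2$, what is the least $d$ such that, for all large $n$ divisible by $r$, minimum degree $(1-1/r)n+d$ forces a rainbow perfect $K_r$-packing in every $k$-bounded colouring?
\end{ques}

Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{kss} proved that the degree condition of Theorem~\ref{hs} forces the $(r-1)$th power of a Hamilton cycle in large graphs. We do not know whether Theorem~\ref{proper} extends in the same way.

\begin{ques}
Under the hypotheses of Theorem~\ref{proper}, must $G$ contain a rainbow $(r-1)$th power of a Hamilton cycle?
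\end{ques}

\end{document}
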